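\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Wr}{Wr}
\def\cX{{\mathcal X}}
\def\cM{{\mathcal M}}
\def\fg{{\mathfrak g}}
\def\fd{{\mathfrak d}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title[Non-rationality of motivic zeta functions]{Non-rationality of motivic zeta functions of infinite dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
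\maketitle

\section{Introduction}

\subsection{}
This paper concerns the motivic zeta functions which du Sautoy and Loeser \cite{dSL} attached to infinite dimensional Lie algebras over a field $k$ of characteristic zero. We show that those whose rationality they left open are not rational. For the Witt algebra and for loop algebras we find the asymptotic law which replaces rationality. The same ideas give a converse to du Sautoy's rationality theorem for $p$-adic analytic groups.

An $\NN$-filtered Lie algebra $L$ comes with subspaces $L=L_0\supset L_1\supset\cdots$ of finite codimension and zero intersection, such that $[L_i,L_j]\subset L_{i+j}$. Let $\cX$ be a class of closed subalgebras, and let $A_n(\cX)$ be the set of its members of codimension $n$. The class is \emph{stable} if, for each $n$, all members of $A_n(\cX)$ contain a common $L_{f(n)}$. If moreover the $A_n(\cX)$ are constructible, one forms the series
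\[
P_{L,\cX}(T)=\sum_{n\geq0}\,[A_n(\cX)]\,T^n
\]
over the Grothendieck ring $\cM$ of $k$-varieties. It is the analogue of the zeta function of Grunewald, Segal and Smith \cite{GSS}.

In \cite{dSL} this series is shown to be rational for the class of $k[[t]]$-subalgebras of $\fg\otimes k[[t]]$, with $\fg$ finite dimensional. Three problems are posed there for the class $\cX^{\leq}$ of all closed subalgebras and the class $\cX^d$ of $d$-generated ones.
\begin{enumerate}
\item[(a)] When is $\cX^{\leq}$ stable?
\item[(b)] When does $\cX^{\leq}$ have polynomial growth, meaning that $\dim A_n(\cX^{\leq})=O(n)$? This is necessary for rationality.
\item[(c)] What is $P_{\fd^+,\cX^d}(T)$ for the positive part $\fd^+$ of the Witt algebra and $d\geq 2$, and is it rational? Rationality is also left open for the other simple graded Lie algebras of finite growth.
\end{enumerate}
In (c) the growth is polynomial, so the obstruction in (b) disappears. We write $A_n=A_n(\cX^{\leq})$ and $A_n^d=A_n(\cX^d)$.

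\subsection{An example: generators deep in the Witt algebra}
The following informal count explains what goes wrong. The algebra $\fd^+$ has basis $e_i=t^{i+1}\,d/dt$, $i\geq1$, and $L_m$ is spanned by the $e_i$ with $i\geq m$. To put $d$ elements in $L_m$ takes about $dm$ linear conditions. Only their brackets of length at most $j$ survive modulo $L_{(j+1)m}$, and there are roughly $d^j$ of these. So the subalgebra they generate has codimension at least a constant times $m\log m$. Thus codimension $n$ can be forced by $o(n)$ conditions, whereas rationality would require a number proportional to $n$.

Vector fields on a line satisfy identities, which cut $d^j$ down to $\exp(c\sqrt j)$ and raise $m\log m$ to $m(\log m)^2$. We shall prove that no other way of imposing conditions does better, even by a constant factor.

\subsection{Stability and polynomial growth}
Problems (a) and (b) have the following solution.

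\begin{theorem}\label{thmA}
Let $L$ be an $\NN$-filtered Lie algebra.
\begin{enumerate}
\item[(1)] The class $\cX^{\leq}$ is stable if and only if the closure of $[L_m,L_m]$ has finite codimension for every $m$.
\item[(2)] If $\cX^{\leq}$ is stable and $\dim L=\infty$, then $\limsup_n\dim A_n/n^2\geq 1/8$. Hence $\cX^{\leq}$ has polynomial growth if and only if $L$ is finite dimensional.
\end{enumerate}
\end{theorem}

\subsection{Non-rationality of the motivic zeta function}
The virtual Poincar\'e polynomial is a ring morphism $\cM[\mathbf L^{-1}]\to\QQ(u)$, where $\mathbf L$ is the class of the affine line. It sends the class of a constructible set $A$ to a polynomial of degree $2\dim A$. We call a series over $\cM$ \emph{holonomic} if its image satisfies a non-zero linear differential equation with coefficients in $\QQ(u)[T]$. This is so whenever the image is rational or algebraic \cite{St}.

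As for pro-$p$ groups, we say that $L$ has \emph{lower rank} at most $d$ if every $L_m$ contains a $d$-generated closed subalgebra of finite codimension.

\begin{theorem}\label{thmB}
Let $L$ be an infinite dimensional $\NN$-filtered Lie algebra of lower rank at most $d$. Then $P_{L,\cX^d}(T)$ is well-defined and is not holonomic. In particular it is not rational. This applies
\begin{enumerate}
\item[(1)] for every $d\geq2$, to the positive parts of the Witt algebra, the Virasoro algebra, the twisted and untwisted loop algebras of absolutely simple Lie algebras, and the corresponding affine Kac-Moody algebras;
\item[(2)] for all sufficiently large $d$, to the positive part of each Lie algebra of Cartan type.
\end{enumerate}
\end{theorem}

Every infinite dimensional algebra in Mathieu's classification \cite{Mat} of simple graded Lie algebras of finite growth occurs in this list. For $L$ as in Theorem \ref{thmB} one has $\dim A_n^d\leq dn$, and we measure the deficit by
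\begin{equation}\label{kappa}
\kappa_d(n)=\min_{r\geq n}\,\bigl(dr-\dim A_r^d\bigr).
\end{equation}
We shall see that $\kappa_d(n)$ is the codimension in $L^d$ of the set of $d$-tuples which generate a subalgebra of codimension at least $n$. Our main result determines its growth.

\begin{theorem}\label{thmC}
Let $d\geq2$.
\begin{enumerate}
\item[(1)] For $L=\fd^+$ we have, as $n\to\infty$,
\[
\kappa_d(n)\sim\frac{2\pi^2}{3}\,d(d-1)\,\frac{n}{(\log n)^2}.
\]
In particular
\[
\limsup_{n\to\infty}\ \bigl(\dim A_n^d-dn\bigr)\,\frac{(\log n)^2}{n}=-\frac{2\pi^2}{3}\,d(d-1).
\]
\item[(2)] Let $L$ be the positive part of a twisted or untwisted loop algebra of an absolutely simple Lie algebra $\fg$, and put $N=(d-1)\dim\fg$. Then $\kappa_d(n)/n^{1-1/N}$ lies between two positive constants for all large $n$.
\end{enumerate}
\end{theorem}

The upper bounds for $\kappa_d(n)$ come from counting Lie words modulo identities. For vector fields on the line this count goes back to Kirillov, Kontsevich and Molev \cite{KKM}, who showed that generic vector fields generate an algebra of intermediate growth.

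The lower bounds must hold for every family of $d$-tuples of given codimension, whatever its equations. They rest on a zero estimate, Proposition \ref{zero}, for differential polynomials evaluated at the generic point of such a family. We prove it by differentiating with respect to the parameters of the family, a device familiar from \cite{EKL}. Central polynomials in the sense of Razmyslov \cite{Ra} carry the estimate from rings of functions over to Lie algebras.

\subsection{Implications for zeta functions of groups}
Let $G$ be a finitely generated pro-$p$ group. Put $\zeta_{G,d}(s)=\sum|G:H|^{-s}$, the sum being over the $d$-generated open subgroups $H$. Let $\iota_d$ be the index of the closed subgroup generated by $d$ independent Haar-random elements. The link between counting subgroups and random generation is due to Mann \cite{Mann}.

For $p$-adic analytic $G$ and large $d$, the function $\zeta_{G,d}$ is rational in $p^{-s}$ by du Sautoy's theorem \cite{dS}, and $\iota_d$ is almost surely finite. Neither finite lower rank \cite{LS} nor almost sure finiteness of $\iota_d$ \cite{BL} characterizes the analytic groups. Adding rationality does.

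\begin{theorem}\label{thmD}
For a finitely generated pro-$p$ group $G$ the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is $p$-adic analytic.
\item[(2)] For some $d$, the index $\iota_d$ is almost surely finite and $\zeta_{G,d}(s)$ is rational in $p^{-s}$.
\item[(3)] For some $d$ and some $\varepsilon>0$, the expectation of $\iota_d^{\,\varepsilon}$ is finite.
\end{enumerate}
\end{theorem}

We should say what is not done here. The first half of (c) is answered only asymptotically, apart from the Euler characteristic for $d=2$, which is computed in section \ref{sec:ex}. The conjecture recalled in \cite{dSL} on $\FF_p[[t]]$-subalgebras, and the problem raised there on Chow motives, are not addressed.

\bigskip

\noindent{\bf Notations and terminology.}
Stability, dimensions and Poincar\'e polynomials are unchanged by passing to an algebraic closure, so we assume that $k$ is algebraically closed. We also replace $L$ by its completion, which does not change the closed subalgebras of finite codimension. These are the \emph{open} subalgebras. Generation is topological: $\gen x$ is the closed subalgebra generated by a tuple $x$, and $[H,H]$ is the closed derived algebra. For a field $\Omega\supset k$ we put $L_\Omega=\varprojlim\,(L/L_l)\otimes\Omega$. The $t$-adic order of a series is written $\ord$, and $\dim\emptyset=-\infty$.

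\section{Stability and polynomial growth}

\subsection{}\label{frattini}
We use one observation repeatedly. Let $m\geq1$ and suppose that $L_l\subset[L_m,L_m]$. If a closed subalgebra $H$ satisfies $H+L_l\supset L_m$, then $H\supset L_m$. Indeed $H\cap L_m$ spans $L_m$ modulo $[L_m,L_m]$, so it maps onto each of the nilpotent algebras $L_m/L_i$.

\subsection{Proof of Theorem \ref{thmA} (1)}
The algebra $[L_m,L_m]$ is the intersection of the open hyperplanes of $L_m$ which contain it. These are subalgebras, all of the same codimension. If $\cX^{\leq}$ is stable, their intersection is therefore open.

Conversely, suppose that every $[L_m,L_m]$ is open, and that there are open subalgebras $H_i$ of codimension $n$ with $H_i\not\supset L_i$ for all $i$. Pass to a subsequence along which, for each $l$, the codimension of $H_i+L_l$ is eventually equal to some $c_l\leq n$. The sequence $c_l$ is non-decreasing, so it is constant from some $m\geq1$ onwards. Choose $l\geq m$ with $L_l\subset[L_m,L_m]$. For large $i$ in the subsequence we have $H_i+L_l=H_i+L_m$. Then $H_i\supset L_m$ by \ref{frattini}, a contradiction. \qed

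\subsection{Proof of Theorem \ref{thmA} (2)}
We adapt Shalev's argument \cite{Sh} for pro-$p$ groups; see \cite{RT} for Lie $p$-algebras. Let $1/2<c<1$. Suppose there is a constant $C$ such that
\begin{equation}\label{shalev}
\dim H/[H,H]\leq c\,\codim H+C
\end{equation}
for all open ideals $H$ of $L_1$. Then the $i$-th derived algebra of $L_1$ has codimension $O((1+c)^i)$.

For large $l$, let $I/L_l$ be a maximal abelian ideal of the nilpotent algebra $L_1/L_l$, and let $a$ be its dimension. This ideal is its own centralizer. So $L_1/I$ embeds in the strictly upper triangular $a\times a$ matrices, and has derived length at most $\lceil\log_2a\rceil$. Hence $\codim I=O(a^\theta)$, with $\theta=\log_2(1+c)<1$. Applying (\ref{shalev}) to $I$ gives $a=O(a^\theta)$. Thus $\codim L_l=a+\codim I$ is bounded independently of $l$, contrary to $\dim L=\infty$.

So (\ref{shalev}) fails for every $C$. By stability and part (1), $\dim H/[H,H]$ is bounded when $\codim H$ is bounded. Hence there are open subalgebras $H$ of arbitrarily large codimension $h$ with $\dim H/[H,H]\geq ch$. Put $y=\lfloor h/3\rfloor$. The subspaces of codimension $y$ in $H$ which contain $[H,H]$ form a Grassmannian of dimension at least $y(ch-y)$ inside $A_{h+y}$. Therefore $\limsup\dim A_n/n^2\geq(3c-1)/16$, and we let $c$ tend to $1$.

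If $\cX^{\leq}$ is not stable, the hyperplanes used in part (1) show that some $A_n$ has infinite dimension. If $L$ is finite dimensional, polynomial growth is clear. \qed

\begin{remark}
Let $L$ be $\ZZ$-filtered, and let $H$ be commensurable with $L_0$ and of codimension $n$ in the sense of \cite{dSL}. Then $H\cap L_0$ has codimension at most $n$ in $L_0$. So the same criterion decides whether such $H$ contain a common $L_{f(n)}$, and polynomial growth again forces $\dim L_0<\infty$.
\end{remark}

\section{The zeta function of $d$-generated subalgebras}\label{sec:gen}

In this section $\cX^{\leq}$ is assumed stable. This is automatic if $L$ has finite lower rank: when $H\subset L_m$ is open and finitely generated, $[H,H]$ is open, and so is $[L_m,L_m]$.

\subsection{Cylinders}
As in motivic integration, a \emph{cylinder} in $L^d$ is the inverse image of a constructible subset of some affine space $(L/L_l)^d$. Closedness, irreducibility and codimension are defined through that subset. Put
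\[
Z_n=\{x\in L^d:\codim\gen x\geq n\}.
\]

\begin{lemma}\label{cyl}
Each $Z_n$ is a closed cylinder, each $A_n^d$ is constructible, and
\[
\codim\,(Z_n\setminus Z_{n+1})=dn-\dim A_n^d .
\]
\end{lemma}

\begin{proof}
Choose $f\geq1$ such that all open subalgebras of codimension at most $n$ contain $L_f$, and $l$ such that $L_l\subset[L_f,L_f]$. If $\gen x+L_l$ has codimension at most $n$, then it equals $\gen x$, by \ref{frattini}. Modulo $L_l$, the algebra $\gen x$ is spanned by a fixed finite set of Lie words in $x$. So $Z_n$ and $Z_{n+1}$ are defined by rank conditions on $(L/L_l)^d$.

The map $x\mapsto\gen x/L_l$ is then a morphism from the image of $Z_n\setminus Z_{n+1}$ in $(L/L_l)^d$ to a Grassmannian. Its image is $A_n^d$. Its fibre over $H$ is a non-empty open subset of $(H/L_l)^d$, and so has codimension $dn$ in $(L/L_l)^d$.
\end{proof}

From now on we define $\kappa_d(n)=\codim Z_n$. When this tends to infinity, Lemma \ref{cyl} shows that it agrees with (\ref{kappa}). The next lemma uses the standard argument for ``infinite codimension'' in jet spaces.

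\begin{lemma}\label{lr}
The lower rank of $L$ is at most $d$ if and only if $\kappa_d(n)\to\infty$.
\end{lemma}

\begin{proof}
If $\kappa_d(n)>d\codim L_m$, then $L_m^d\not\subset Z_n$. This gives one implication.

Conversely, let $C$ be an irreducible component of $Z_n$. It contains a coset $x+L_m^d$. Choose $y\in L_m^d$ and $n'\geq n$ with $y\notin Z_{n'}$. The set of $\lambda\in k$ with $\lambda x+y\in Z_{n'}$ is closed and omits $0$, so it is finite. Hence $x+\lambda^{-1}y\in C\setminus Z_{n'}$ for some $\lambda\neq0$. As $Z_n$ has finitely many components, $\kappa_d(n')>\kappa_d(n)$ for large $n'$, unless $Z_n$ is already empty.
\end{proof}

\begin{lemma}\label{arith}
Let $h(m)\geq m-1$ for all $m\geq1$. There is no constant $C$ such that, for every $j$, the function $m\mapsto h(jm)-Ch(m)$ is bounded above.
\end{lemma}

\begin{proof}
We may assume $C\geq2$. For $j>C$ we would get $j^r-1\leq h(j^r)=O(C^r)$.
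\end{proof}

\begin{proposition}\label{sublinear}
If $\dim L=\infty$, then $\liminf\kappa_d(n)/n=0$.
\end{proposition}

\begin{proof}
Let $\Gamma_m$ be the closed lower central series of $L_1$. Each $\Gamma_m$ contains a term of the derived series, so it is open. Since $\Gamma_m\subset L_m$, the series is strictly decreasing. Thus $h(m)=\codim\Gamma_m\geq m-1$.

If $x\in\Gamma_m^d$, then modulo $\Gamma_{jm}$ the algebra $\gen x$ is spanned by the Lie words of length less than $j$. Their number $B_j$ does not depend on $m$. So $\Gamma_m^d\subset Z_{h(jm)-B_j}$, and
\[
\kappa_d\bigl(h(jm)-B_j\bigr)\leq d\,h(m)
\]
whenever $h(jm)\geq B_j$. If $\kappa_d(n)\geq\varepsilon n$ for all large $n$, this contradicts Lemma \ref{arith} with $C=d/\varepsilon$.
\end{proof}

\subsection{Proof of the first assertion of Theorem \ref{thmB}}
Give $\QQ(u)$ the ultrametric absolute value $|b|=2^{\deg b}$. Let $b_n$ be $u^{-2dn}$ times the Poincar\'e polynomial of $A_n^d$. By Lemmas \ref{cyl} and \ref{lr},
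\[
\rho_n:=\sup_{r\geq n}|b_r|=4^{-\kappa_d(n)}
\]
tends to $0$. By Proposition \ref{sublinear} it is positive and does not decay geometrically.

Suppose the series is holonomic. Then there are polynomials $c_0,\dots,c_s$ over $\QQ(u)$, not all zero, with
\[
c_0(n)b_n+\dots+c_s(n)b_{n+s}=0
\]
for all large $n$. We may assume $s\geq1$. The residue field has characteristic zero, so for large integers $n$ the number $|c_i(n)|$ equals the Gauss norm of $c_i$. Scale so that the largest of these norms is $1$. Let $i_0$ be the first index with norm $1$, and let $\theta\in(0,1)$ bound the earlier norms.

For large $n$, let $r\geq n$ be the last index with $|b_r|=\rho_n$. In the relation at $r-i_0$, all terms after the one containing $b_r$ have absolute value less than $\rho_n$. So some earlier term has absolute value at least $\rho_n$. This gives $\rho_n\leq\theta\rho_{n-s}$, and $\rho_n$ decays geometrically, a contradiction. \qed

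\section{A zero estimate for generic arcs}

\subsection{Generic points}\label{generic}
Let $C\subset L^d$ be an irreducible closed cylinder of codimension at most $\kappa$, the inverse image of $\bar C\subset(L/L_l)^d$. Its function field $\Omega$ is obtained from $k(\bar C)$ by adjoining the remaining coordinates of $L^d$ as indeterminates. Let $x\in L_\Omega^d$ be the generic point.

Each $\delta\in\Der_k\Omega$ acts coefficientwise on $L_\Omega$ and on $\Omega((t))$. On $\Omega((t))$ it is a derivation which commutes with $d/dt$ and does not lower orders. Since the characteristic is zero, the set
\[
\mathcal T=\{\delta x:\delta\in\Der_k\Omega\}
\]
is the inverse image of the tangent space of $\bar C$ at its generic point. So it is an $\Omega$-subspace of $L_\Omega^d$ of codimension at most $\kappa$. If $C\subset Z_n$, then $x$ satisfies the rank conditions defining $Z_n$, so $\gen x$ has codimension at least $n$ in $L_\Omega$.

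We shall also use the following fact. In a subspace of $\Omega[[t]]$ of codimension at most $E$, all orders occur with at most $E$ exceptions. Indeed the monomials of the missing orders are independent modulo the subspace.

\subsection{Differential polynomials}\label{indicial}
Fix $D=g\,d/dt$, with $g\in\Omega[[t]]$ of order $a+1\geq2$. Let $c_0,\dots,c_j\in\Omega[[t]]$ be not all zero, and put $\mu=\min_r(\ord c_r+ra)$. Then, for all positive integers $\nu$ with at most $j$ exceptions,
\begin{equation}\label{ind}
\ord y=\nu\quad\Longrightarrow\quad\ord\sum_rc_rD^ry=\mu+\nu .
\end{equation}
To see this, take $y$ with leading coefficient $1$. The coefficient of $t^{\mu+\nu}$ in the sum is a fixed non-trivial linear combination of the polynomials $\nu(\nu+a)\cdots(\nu+(r-1)a)$, $0\leq r\leq j$, and these have distinct degrees.

Take variables $W_{i,r}$, with $1\leq i\leq s$ and $r\geq0$, and give $W_{i,r}$ degree $1$ and \emph{weight} $r$. Let $\Pi_s(\ell,j)$ be the number of monomials of degree at most $\ell$ and weight at most $j$. For a polynomial $P$ in these variables and series $w_1,\dots,w_s$, write $P(w)$ for the value of $P$ at $W_{i,r}=D^rw_i$.

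\begin{proposition}\label{zero}
Let $w_1,\dots,w_s\in\Omega[[t]]$ and $E\in\NN$. Assume that for each $i$, and for all positive integers $\nu$ with at most $E$ exceptions, there is $\delta\in\Der_k\Omega$ with
\[
\delta g=0,\qquad \ord\delta w_i=\nu,\qquad \delta w_h=0\quad(h\neq i).
\]
Let $\ell,j,G\in\NN$ and $M=\ell G+ja$, and suppose that $\Pi_s(\ell,j)>M+1$. Let $R\subset\Omega[[t]]$ be a unital $\Omega$-subalgebra containing all $D^rw_i$ with $r\leq j$, and let $S$ be the set of positive orders of its non-zero elements.

Then there is an integer $\mu$, with $0\leq\mu\leq M$, such that at most $E+j$ integers of the interval $(\mu,\mu+G]$ lie outside $S$.
\end{proposition}

\begin{proof}
Suppose there is no such $\mu$. We claim that if $\ell'\leq\ell$ and $j'\leq j$, then every non-zero polynomial $P$ over $\Omega$ of degree at most $\ell'$ and weight at most $j'$ satisfies
\[
\ord P(w)\leq\ell'G+j'a .
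\]
Granting this, evaluation embeds a space of dimension $\Pi_s(\ell,j)$ in $\Omega[[t]]/t^{M+1}$, which is impossible.

We prove the claim by induction on $\ell'$. It is clear for constants. Otherwise choose $i$ such that $P$ involves some $W_{i,r}$, and put $c_r=(\partial P/\partial W_{i,r})(w)$. A non-zero $\partial P/\partial W_{i,r}$ has degree at most $\ell'-1$ and weight at most $j'-r$. So by induction
\[
\mu:=\min_r\,(\ord c_r+ra)\leq(\ell'-1)G+j'a\leq M .
\]
It remains to show that $\ord P(w)\leq\mu+G$.

Assume the contrary, allowing $P(w)=0$. Let $1\leq\nu\leq G$ be exceptional neither for the hypothesis nor for (\ref{ind}), and take the corresponding $\delta$. It commutes with $D$. If $P^\delta$ is obtained by applying $\delta$ to the coefficients of $P$, the chain rule gives
\[
P^\delta(w)=\delta\bigl(P(w)\bigr)-\sum_rc_rD^r(\delta w_i).
\]
The first term on the right has order greater than $\mu+G$, and the sum has order $\mu+\nu$. Since $P^\delta(w)\in R$, we get $\mu+\nu\in S$. We have excluded at most $E+j$ values of $\nu$, so this contradicts our supposition.
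\end{proof}

One nearly full interval is enough to control a semigroup.

\begin{lemma}\label{semigroup}
Let $S$ be a set of positive integers closed under addition, with $S+a\subset S$ for some $a\geq1$. Let $G\geq a$ and $\mu\geq0$ be integers. Suppose that at most $F$ integers of $(\mu,\mu+G]$ lie outside $S$, and that $\eta=2F/G<1/2$. Then $S$ contains every integer $\geq2(\mu+G)$, and omits at most $(1+2\eta)(\mu+G)$ positive integers.
\end{lemma}

\begin{proof}
The interval contains at least $G/2a$ disjoint blocks of $a$ consecutive integers. In one of them at most $\eta a$ integers lie outside $S$. Call a class modulo $a$ good if its representative in this block lies in $S$.

All integers $\geq\mu+G$ in a good class lie in $S$. More than half of the classes are good, so every class is a sum of two good ones. This gives the first assertion. Between $\mu+G$ and $2(\mu+G)$ the remaining classes contain at most $\eta a\,((\mu+G)/a+1)\leq2\eta(\mu+G)$ integers, which gives the second.
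\end{proof}

\section{The Witt algebra}

In this section $L=t^2k[[t]]\,d/dt$ is the completion of $\fd^+$, and we prove Theorem \ref{thmC} (1). Put
\[
s=d-1,\qquad\beta=2\pi^2s/3,
\]
and fix $0<\varepsilon<1/2$. We must show that $\kappa_d(n)\sim d\beta n/(\log n)^2$.

\begin{lemma}\label{partitions}
Both $\Pi_s(j,j)$ and $\Pi_s(\lfloor j^{2/3}\rfloor,j)$ are $\exp\bigl((1+o(1))\sqrt{\beta j}\bigr)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
A monomial of weight at most $j$ in the $W_{i,r}$ with $r\geq1$ is an $s$-tuple of partitions of total size at most $j$. Its degree is the total number of parts. The partition function satisfies $\log p(n)\leq\pi\sqrt{2n/3}$, and the two sides are asymptotic \cite{HR}. Allowing for the exponents of the $W_{i,0}$, the concavity of the square root gives $\Pi_s(j,j)\leq(j+1)^{2s}\exp\sqrt{\beta j}$.

Almost all partitions of $n$ have $O(\sqrt n\log n)$ parts \cite{EL}. Hence $\Pi_s(\lfloor j^{2/3}\rfloor,j)\geq(1-o(1))\,p(\lfloor j/s\rfloor)^s$.
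\end{proof}

\subsection{The upper bound}
Let $x\in L_m^d$ be non-zero, say $D=x_1\neq0$. Write $x_{i+1}=u_iD$ for $1\leq i\leq s$, with $u_i\in k((t))$. With $f'=Df$, we have
\begin{equation}\label{bracket}
[fD,hD]=(fh'-f'h)D .
\end{equation}
So every Lie word in $x$ of length at most $j$ has the form $P(u)D$, where $P$ has integer coefficients, degree at most $j$ and weight less than $j$.

Take $j=\lfloor(1-\varepsilon)(\log m)^2/\beta\rfloor$. By Lemma \ref{partitions}, for large $m$ these words span a space of dimension less than $m$. Longer words lie in $L_{(j+1)m}$, which has codimension $(j+1)m-1$. Hence $L_m^d\subset Z_{jm}$, and $\kappa_d(jm)\leq dm$.

For $m=\lceil(1+2\varepsilon)\beta n/(\log n)^2\rceil$ and large $n$ we have $jm\geq n$. Therefore
\[
\kappa_d(n)\leq(1+2\varepsilon+o(1))\,d\beta n/(\log n)^2 .
\]

For the lower bound we need the following classical identity (cf. \cite{Ra}).

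\begin{lemma}\label{wronskian}
Let $D$ be a non-zero vector field, let $y_i=f_iD$ for $i=1,2,3$, and let $y=fD$. Then
\[
\sum_{\rm cyclic}\,[y_1,[[y_2,y_3],y]]=-2\Wr(f_1,f_2,f_3)\,y,
\]
where $\Wr$ is the Wronskian with respect to $D$.
\end{lemma}

\begin{proof}
Put $h=f_2f_3'-f_2'f_3$. By (\ref{bracket}), the first summand is
\[
\bigl(f_1h\,f''-f_1'h\,f'+(f_1'h'-f_1h'')f\bigr)D .
\]
The cyclic sums of $f_1h$ and $f_1'h$ are determinants with two equal rows. Those of $f_1'h'$ and $f_1h''$ are $-\Wr$ and $\Wr$ respectively.
\end{proof}

\begin{proposition}\label{wittlower}
Let $x$ be the generic point of an irreducible closed cylinder in $L^d$ of codimension at most $\kappa$. Then
\[
\codim\gen x\leq(1+\varepsilon+o(1))\,\frac{\kappa(\log\kappa)^2}{d\beta}
\]
as $\kappa\to\infty$, uniformly in the cylinder.
\end{proposition}

\begin{proof}
We use the notation of \ref{generic} and put $H=\gen x$.

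\emph{Step 1: the generator of least order.}
Write $x_i=g_i\,d/dt$. No $g_i$ is zero, since $\mathcal T$ has finite codimension. Let $\ord g_i=a_i+1$. Derivations do not lower orders, so $\mathcal T$ lies in $\prod_i(L_{a_i})_\Omega$, and $\sum_i(a_i-1)\leq\kappa$. Renumber so that $a=a_1$ is the least of the $a_i$. Then
\begin{equation}\label{abound}
a\leq\kappa/d+1 .
\end{equation}
Put $D=x_1$ and $x_{i+1}=u_iD$ for $1\leq i\leq s$, so that $u_i\in\Omega[[t]]$.

\emph{Step 2: a ring of multipliers.}
Put
\[
w_i=\Wr(1,u_i,u_i')=u_i'u_i'''-(u_i'')^2 .
\]
Lemma \ref{wronskian}, applied to $x_1$, $x_{i+1}$ and $[x_1,x_{i+1}]$, shows that $w_iH\subset H$. If $fH\subset H$ then $f'H\subset H$, because $f'y=[x_1,fy]-f[x_1,y]$. So the unital $\Omega$-algebra $R$ generated by all the $D^rw_i$ satisfies $RH\subset H$.

Let $S$ be the set of positive orders in $R$. It is closed under addition, and $S+a\subset S$ since $DR\subset R$. As $H$ is closed and contains $Rx_1$,
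\begin{equation}\label{codimH}
\codim H\leq a+\#\{\nu\geq1:\nu\notin S\}.
\end{equation}

\emph{Step 3: moving one $w_i$ at a time.}
Fix $i$, and consider the $\delta$ which kill every component of $x$ except $x_{i+1}$. They kill $g_1$ and the $w_h$ with $h\neq i$. The vectors $\delta x_{i+1}$ form a subspace of $L_\Omega$ of codimension at most $\kappa$. So $\delta u_i=\delta g_{i+1}/g_1$ takes all positive orders with at most $\kappa$ exceptions. In particular $b=\ord(u_i-u_i(0))$ is at most $\kappa+1$.

We have $\ord D^ru_i=b+ra$ for $r\geq1$, and
\[
\delta w_i=u_i'''\,(\delta u_i)'-2u_i''\,(\delta u_i)''+u_i'\,(\delta u_i)''' .
\]
By (\ref{ind}), $\ord\delta w_i=b+4a+\ord\delta u_i$ for all but three positive values of $\ord\delta u_i$. So $\delta w_i$ misses at most $b+4a+\kappa+3$ positive orders. The assumption of Proposition \ref{zero} therefore holds with $E=4\kappa+8$.

\emph{Step 4: the choice of parameters.}
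Take
\[
j=\lceil(1+\varepsilon)(\log\kappa)^2/\beta\rceil,\qquad
\ell=\lfloor j^{2/3}\rfloor,\qquad G=\lceil\kappa j^{1/6}\rceil .
\]
Then $(\ell+1)G=o(j\kappa)$. By (\ref{abound}), the number $M=\ell G+ja$ satisfies
\[
M+G\leq(1+o(1))\,j\kappa/d .
\]
By Lemma \ref{partitions}, $\Pi_s(\ell,j)=\kappa^{\sqrt{1+\varepsilon}+o(1)}$, which exceeds $M+1$ for large $\kappa$. So Proposition \ref{zero} gives $\mu\leq M$ such that at most $E+j=o(G)$ integers of $(\mu,\mu+G]$ lie outside $S$.

Now Lemma \ref{semigroup} applies with $\eta=o(1)$. It shows that $S$ omits at most $(1+o(1))\,j\kappa/d$ positive integers, and (\ref{codimH}) gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} (1)}
Let $\kappa=\lfloor(1-2\varepsilon)\,d\beta n/(\log n)^2\rfloor$. If $Z_n$ had a component of codimension at most $\kappa$, Proposition \ref{wittlower} would give
\[
n\leq(1+\varepsilon+o(1))(1-2\varepsilon)\,n,
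\]
which is false for large $n$. So $\kappa_d(n)>\kappa$ for large $n$. Together with the upper bound, and since $\varepsilon$ is arbitrary, this proves the asymptotic formula.

By (\ref{kappa}) we have $dn-\dim A_n^d\geq\kappa_d(n)$ for all $n$, with equality for infinitely many $n$. This gives the upper limit in the statement. \qed

\section{Loop algebras}

\subsection{}
Let $L$ be a $k[[t]]$-Lie algebra, free of finite rank, which becomes simple over an algebraic closure $\bar K$ of $k((t))$. Then $L\otimes_{k[[t]]}\bar K\simeq\fg\otimes_k\bar K$ for a simple Lie algebra $\fg$ over $k$. Put $L_m=t^mL$. The completed positive part $\prod_{i\geq0}\fg_{i\bmod r}\,z^i$ of a twisted loop algebra is an example, with $t=z^r$. We prove Theorem \ref{thmC} (2) for all such $L$. Implied constants depend only on $L$ and $d$.

Since $\fg$ is generated by two elements \cite{Ku}, the generating tuples form a dense open subset of $\fg^d$. The group ${\rm Aut}(\fg)$ acts freely on it, with orbits of codimension $N=(d-1)\dim\fg$.

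\subsection{The upper bound}
A Lie word defines an equivariant polynomial map $\fg^d\to\fg$. Such a map is determined by its restriction to an affine subspace of dimension $N$ transversal to a free orbit. So the words of length less than $j$ span a space of maps of dimension at most $j^N\dim\fg$. Linear relations between these maps also hold in $L$. Thus, for $x\in L_m^d$,
\[
\codim\gen x\geq(jm-j^N)\dim\fg .
\]
With $j=\lfloor(m/2)^{1/(N-1)}\rfloor$ and $m$ large, the right hand side is at least a positive constant times $m^{N/(N-1)}$. Since $L_m^d$ has codimension $O(m)$, we get $\kappa_d(n)=O(n^{1-1/N})$.

\begin{lemma}\label{central}
There are algebraically independent polynomial functions $\varphi_1,\dots,\varphi_N$ on $\fg^d$, and non-commutative polynomials $Q_1,\dots,Q_N$ over $k$, such that
\[
Q_i(\ad x_1,\dots,\ad x_d)=\varphi_i(x)\cdot{\rm id}_\fg\qquad\text{for all }x\in\fg^d .
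\]
\end{lemma}

\begin{proof}
The functions which can be written in this way form a ring $\Phi$. Let $e=\dim\fg$. By a theorem of Razmyslov (see \cite[\S1.4]{Ro}), there is a multilinear polynomial $c(y_1,\dots,y_{e^2},z_1,z_2,\dots)$, alternating in the $y_i$, whose values on $e\times e$ matrices are scalar and not all zero. Left multiplication by a matrix $b$ has trace $e\,{\rm tr}(b)$. Since $c$ is alternating, it follows that
\[
e\,{\rm tr}(b)\,c(y,z)=\sum_ic(y_1,\dots,by_i,\dots,y_{e^2},z).
\]
For a generating tuple $x$, the $\ad x_i$ generate ${\rm End}(\fg)$, by Burnside's theorem. So we may substitute words in the $\ad x_i$ for the $y$'s and $z$'s and obtain a non-zero element of $\Phi$. The fraction field of $\Phi$ then contains the trace of every word in the $\ad x_i$.

Two generating tuples with the same traces give isomorphic irreducible representations of the free associative algebra. Conjugation by the isomorphism preserves $\ad\fg$, so the tuples lie in one ${\rm Aut}(\fg)$-orbit. Hence the traces generate a field of transcendence degree $N$.
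\end{proof}

\subsection{The lower bound}
On $L$, the operator $Q_i(\ad x_1,\dots,\ad x_d)$ is multiplication by a polynomial over $k[[t]]$ in the $k[[t]]$-coordinates of $x\in L^d$. We still call it $\varphi_i$. These polynomials are algebraically independent over $\bar K$, so some $N\times N$ minor $J$ of their Jacobian matrix is non-zero. Choose also $\dim\fg$ Lie words whose determinant $\Theta$ is a non-zero polynomial on $L^d$.

Let $x$ be the generic point of an irreducible closed cylinder of codimension at most $\kappa$, where $\kappa\geq1$, and let $H=\gen x$. For each fixed non-zero polynomial $F$ over $k[[t]]$ we have $\ord F(x)=O(\kappa)$. This follows by induction on the degree. Indeed, suppose $\partial F/\partial y\neq0$ for a coordinate $y$. By \ref{generic} there is $\delta$ which kills the other coordinates of $x$ and has $\ord\delta y\leq\kappa$. Then
\[
\ord F(x)\leq\ord\delta(F(x))\leq\ord\frac{\partial F}{\partial y}(x)+\kappa .
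\]

Put $w_i=\varphi_i(x)$ and $R=\Omega[w_1,\dots,w_N]$, so that $RH\subset H$. The vectors $(\delta w_1,\dots,\delta w_N)$ form the image of $\mathcal T$ under the Jacobian matrix. This has codimension at most $E=\kappa+\ord J(x)=O(\kappa)$ in $\Omega[[t]]^N$. Intersecting it with the coordinate axes, we see that the assumption of Proposition \ref{zero} holds with $s=N$ and $g=t^2$. In particular $w_1-w_1(0)\in R$ has some positive order $a'\leq E+1$.

Take $j=0$ and $G=5(E+1)$. Since $\Pi_N(\ell,0)=\binom{\ell+N}{N}$, we can choose $\ell=O(\kappa^{1/(N-1)})$ with $\Pi_N(\ell,0)>\ell G+1$. Apply Proposition \ref{zero}, and then Lemma \ref{semigroup} with $a'$ for $a$. We find that every integer $\geq c=2(\ell+1)G$ is the order of an element of $R$. As $H$ is closed,
\[
H\supset t^c\,\Omega[[t]]\,H\supset t^{c+\ord\Theta(x)}L_\Omega .
\]
So $\codim H=O(\kappa^{N/(N-1)})$. Applying this to a component of $Z_n$ of least codimension gives $n=O\bigl((\kappa_d(n)+1)^{N/(N-1)}\bigr)$. This completes the proof of Theorem \ref{thmC}. \qed

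\subsection{Proof of Theorem \ref{thmB} (1)}
By Theorem \ref{thmC} and Lemma \ref{lr}, the algebra $\fd^+$ and the positive parts of loop algebras have lower rank at most $2$. This property involves only the $L_m$ with $m$ large. It is therefore unaffected by adding the elements of degree zero of the Witt, Virasoro or affine Kac-Moody algebras. \qed

\section{Lie algebras of Cartan type}

We prove Theorem \ref{thmB} (2). It suffices to find, in each of $\mathbf W_r$, $\mathbf S_r$, $\mathbf H_{2l}$ and $\mathbf K_{2l+1}$, subalgebras of finite codimension generated by a bounded number of homogeneous elements of arbitrarily large degree. The four series reduce essentially to a single algebra.

\begin{lemma}\label{poisson}
Let $B=k[p,q,z_1,\dots,z_s]$, with bracket $\{f,g\}=f_pg_q-f_qg_p$, and let $m\geq1$. Let $H$ be the Lie subalgebra generated by the monomials $y^mv$, where $y$ is a variable and $v$ is a monomial of degree at most $3$. Then $H$ has finite codimension in $B$.
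\end{lemma}

\begin{proof}
We have
\[
\{p^aq^bz^\gamma,\,p^{a'}q^{b'}z^{\gamma'}\}=(ab'-a'b)\,p^{a+a'-1}q^{b+b'-1}z^{\gamma+\gamma'},
\]
so $H$ is spanned by monomials. The monomial $f=p^aq^bz^\gamma$ is non-central when $(a,b)\neq(0,0)$.

\emph{Step 1. There is $n_0$ such that $y^nf\in H$ for every non-central monomial $f\in H$, every variable $y$ and every $n\geq n_0$.}

The elements $X_i=p^{i+1}q$ satisfy $\{X_i,X_j\}=(i-j)X_{i+j}$. As $H$ contains $X_m$ and $X_{m+1}$, it contains $X_i$ for all $i\geq n_1$, say. Now
\[
\{X_{n-i},\{X_i,f\}\}=\bigl((i+1)b-a\bigr)\bigl((n-i+1)b-a-i\bigr)\,p^nf .
\]
The coefficient is a non-zero polynomial in $i$ of degree at most $2$. So $p^nf\in H$ for $n\geq2n_1+2$. The case $y=q$ is symmetric.

Let $y$ be one of the $z_h$. The span of $p^2,pq,q^2$ is the perfect algebra $\mathfrak{sl}_2$, so $H\supset y^i\mathfrak{sl}_2$ for all large $i$. We conclude by
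\begin{equation}\label{sl2}
\{p^2,\{q^2,f\}\}=-4a(b+1)f,\qquad\{q^2,\{p^2,f\}\}=-4b(a+1)f .
\end{equation}

\emph{Step 2. For every non-central monomial $f$ and every variable $y$, some $y^nf$ lies in $H$.}

If $y=z_h$, set $y=1$. The image of $H$ contains all monomials of degree at most $3$ in the other variables. It then contains $k[p,q]$, since the forms of each degree make up an irreducible $\mathfrak{sl}_2$-module and $\{p^3,q^n\}\neq0$ for $n\geq1$. By (\ref{sl2}) it contains all non-central monomials. Now use Step 1.

If $y=p$, we show that $p^aq^bz^\gamma\in H$ for all large $a$, by induction on $b+|\gamma|$. The induction starts from $p^m$ and Step 1. The bracket with $p^mq^2$ raises $b$ by one, and the bracket with $p^mqz_h$ raises $\gamma_h$ by one. The coefficients are $mb-2a$ and $mb-a$, which are non-zero for large $a$. The case $y=q$ is symmetric.

\emph{Step 3.}
Suppose that $f_1,f_2,\dots$ are distinct non-central monomials outside $H$. We may assume that each exponent is constant or tends to infinity. Let $y$ be a variable with growing exponent. By Step 2 some $y^nf_1$ lies in $H$. By Step 1, so does $f_i$ for large $i$, a contradiction.

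Finally, a central monomial of large degree equals $\{pz^{\gamma},qz^{\gamma'}\}$ with $|\gamma|$ and $|\gamma'|$ both large, so it lies in $H$.
\end{proof}

\subsection{The special algebras}
For $i\neq j$, the map $f\mapsto(\partial_if)\partial_j-(\partial_jf)\partial_i$ is a homomorphism from $B$, with $(p,q)=(X_i,X_j)$, to $\mathbf S_r$. The images of these maps span $\mathbf S_r$. We take the images of the generators in Lemma \ref{poisson}.

\subsection{The hamiltonian and contact algebras}
These are described by generating functions, which are polynomials in $p_1,q_1,\dots,p_l,q_l$ and, for $\mathbf K_{2l+1}$, one more variable. Grade these polynomials by their degree in $(p_1,q_1)$. The bracket is then the sum of a non-zero multiple of $f_{p_1}g_{q_1}-f_{q_1}g_{p_1}$, which lowers this degree by $2$, and of terms which preserve it.

Let $H$ be generated by the monomials of Lemma \ref{poisson}, with $(p,q)=(p_1,q_1)$. The lowest terms of elements of $H$ span a subalgebra of $B$ containing these monomials, so they span a space of finite codimension. Since $H$ is homogeneous for the natural grading, whose pieces are finite dimensional, $H$ has finite codimension too.

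\subsection{The general algebras}
Let $\mathcal E=\sum X_i\partial_i$. For homogeneous $f$ and $g$ we have ${\rm div}(f\mathcal E)=(\deg f+r)f$ and $[f\mathcal E,g\mathcal E]=(\deg g-\deg f)fg\,\mathcal E$. So $\mathbf W_r$ is the sum of the subalgebras $\mathbf S_r$ and $k[X]\mathcal E$, where $\mathbf S_1=k\partial_1$. It remains to treat the second summand.

The monomials $X_i^m$ and $X_i^mX_j$, for all $i$ and $j$, generate a monoid containing every monomial in which some exponent is large enough. The corresponding fields generate an algebra containing $X_i^{2m+1}\mathcal E$, and hence $X_i^{2m+1}f\mathcal E$ for every $f$ in this monoid. That algebra has finite codimension in $k[X]\mathcal E$.

In each case the number of generators is independent of $m$. This proves Theorem \ref{thmB} (2). \qed

\section{Pro-$p$ groups}

\subsection{Proof of Theorem \ref{thmD}}
Assume (1). Then $G$ has finite rank \cite{DDMS}. For $d$ at least the rank, $\zeta_{G,d}$ counts all open subgroups, and it is rational by \cite{dS}. In particular there are at most $p^{Cn}$ subgroups of index $p^n$, for some constant $C$. A closed subgroup of index at least $p^n$ lies in one of them. So $\iota_d\geq p^n$ has probability at most $p^{(C-d)n}$, and (2) holds for large $d$.

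Assume (2), and let $a_n$ be the number of $d$-generated subgroups of index $p^n$. If $H$ is one of them and its Frattini quotient has dimension $e\leq d$, then $d$ random elements of $G$ generate $H$ with probability
\[
p^{-dn}\prod_{i=0}^{e-1}(1-p^{i-d}).
\]
This lies between $p^{-dn}/4$ and $p^{-dn}$. Hence $\sum a_np^{-dn}\leq4$. The numbers $a_np^{-dn}$ are the coefficients of a rational function and tend to zero, so they decay geometrically. As $\iota_d$ is almost surely finite, (3) follows.

Assume (3), and suppose that $G$ is not analytic. Let $D_m(G)$ be the Zassenhaus series, and put $p^{h(m)}=|G:D_m(G)|$. By Lazard's criterion, $G$ is analytic if $D_m(G)=D_{m+1}(G)$ for some $m$ \cite[Chapter 11]{DDMS}. So $h(m)\geq m-1$.

If $H\leq D_m(G)$ is $d$-generated, then $D_j(H)\leq D_{jm}(G)$, and $|H:D_j(H)|\leq p^{B_j}$ with $B_j$ independent of $m$ and $H$. Thus $\iota_d\geq p^{h(jm)-B_j}$ with probability at least $p^{-dh(m)}$. By (3), $\varepsilon h(jm)-dh(m)$ is bounded above for each $j$. This contradicts Lemma \ref{arith}. \qed

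\begin{corollary}
Let $G$ be an open pro-$p$ subgroup of ${\rm SL}_r(\FF_q[[t]])$, where $r\geq2$ and $q$ is a power of $p$. Then $\zeta_{G,d}(s)$ is not rational in $p^{-s}$ for any $d\geq2$.
\end{corollary}

\begin{proof}
Barnea and Larsen \cite{BL} proved that two random elements of a compact open subgroup of a simply connected semisimple group over a local field almost surely generate an open subgroup. So $G$ is finitely generated and $\iota_d$ is almost surely finite. The group $G$ is not $p$-adic analytic, as it contains an infinite elementary abelian subgroup.
\end{proof}

\section{An example}\label{sec:ex}

\subsection{Two generators in the Witt algebra}
For $L=\fd^+$ and $d=2$, the Euler characteristic of the zeta function can be written down. The substitutions $t\mapsto\lambda t$ define an action of the multiplicative group on $A_n^2$. So $\chi(A_n^2)$ is the number of fixed points, that is, of graded subalgebras in $A_n^2$.

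A graded subalgebra $H$ is generated by lifts of a homogeneous basis of $H/[H,H]$. The fixed points are therefore the algebras $\gen{e_a,e_b}$ with $a<b$ coprime, and these are distinct. Such an algebra is topologically spanned by $e_a$, $e_b$ and the $e_{ia+jb}$ with $i,j\geq1$. By Sylvester's count of the gaps of the semigroup $\NN a+\NN b$, its codimension is $a+b-3+(a-1)(b-1)/2$. Hence
\[
\sum_{n\geq0}\chi(A_n^2)\,T^n=\sum_{\substack{1\leq a<b\\ \gcd(a,b)=1}}T^{(a+1)(b+1)/2-3}.
\]

The sum of the first $n$ coefficients has order of magnitude $n\log n$. A rational series with integer coefficients and radius of convergence $1$ has eventually quasi-polynomial coefficients, so this series is not rational. By the P\'olya-Carlson theorem, the unit circle is its natural boundary.

\end{document}
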